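\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sH}{\mathsf H}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
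\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\vi}{\varphi}

\begin{document}
\title{Volumes of linear stacks without counting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Mozgovoy, motivated by Higman's conjecture, expresses the weighted number of objects with an endomorphism in a linear stack over a finite field in terms of absolutely indecomposable objects. We give a short proof in full generality. The series counting objects with an automorphism has two Euler products, one over indecomposable objects and one over eigenvalues, and it is enough to compare them. The proof makes no reduction to vector spaces and computes the order of no automorphism group.
\end{abstract}

\maketitle

\section{Introduction}

Higman \cite{Hig} conjectured that the group of unitriangular $n\times n$ matrices over $k=\bF_q$ has a class number that is polynomial in $q$. Burnside's lemma turns this into a question about commuting pairs of strictly upper-triangular matrices. Mozgovoy \cite{Moz} placed that question in a family of counting problems attached to quivers and showed that a single series governs all of them. We first recall his results.

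Counts over the extensions of $k$ are recorded in the volume ring $\cV=\prod_{n\ge1}\bQ$. A variety $S$ over $k$ has the volume $[S]=(\#S(\bF_{q^n}))_{n\ge1}$, and $[\bA^1]$ is denoted by $q$. A volume is \emph{polynomial-count} if it lies in the subring $\bQ[q]$. Given a subvariety $Z\subset\bA^1_k$ and a finite-dimensional algebra $E$ over a finite extension of $k$, let $E^Z$ be the set of elements of \emph{type $Z$}, meaning those whose minimal polynomial has all its roots in $Z(\bar k)$. The subvarieties
\[
Z_0=\{0\},\qquad Z_*=\bA^1\setminus\{0\},\qquad Z_a=\bA^1
\]
select the nilpotent, the invertible and all elements. We shorten a superscript $Z_s$ to $s$.

For an acyclic quiver $Q$ and $\bd\in\bN^{Q_0}$, put $P_\bd=\bigoplus_iP(i)^{d_i}$, where the $P(i)$ are the indecomposable projective representations. Let $C_\bd^{s_1,s_2}$ be the variety of commuting pairs in $\End(P_\bd)^{s_1}\times\End(P_\bd)^{s_2}$. Higman's conjecture concerns $C^{0,0}_{(1,\dots,1)}$ for the quiver $1\to\dots\to n$, and its generalization in \cite{Moz} predicts that every $[C_\bd^{0,0}]$ is polynomial-count. Let $\sA_\bd\in\cV$ count the isomorphism classes of absolutely indecomposable pairs $(P_\bd,\vi)$, where $\vi$ is a nilpotent endomorphism.

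\begin{theorem}[Mozgovoy]\label{th:1}
Let $s_1,s_2\in\{0,*,a\}$. Then
\begin{equation}\label{eq:comm}
\sum_\bd\frac{[C_\bd^{s_1,s_2}]}{[\Aut P_\bd]}t^\bd
=\Exp\bigg(\frac{[Z_{s_1}][Z_{s_2}]}{q-1}\sum_\bd\sA_\bd t^\bd\bigg).
\end{equation}
Moreover, the volumes $[C_\bd^{s_1,s_2}]$ are polynomial-count for all $\bd$ if and only if the volumes $\sA_\bd$ are.
\end{theorem}

Here $\Exp$ is the plethystic exponential (\S\ref{sec:exp}). The theorem is an application of the main result of \cite{Moz}, which concerns an arbitrary linear stack $\cA$ with a class map $\cl$ (\S\ref{sec:stacks}). Define series $\sH^Z_\cA$ and $\sA_\cA$ with coefficients in $\cV$ by giving their components at each finite extension $K/k$:
\[
\sH_\cA^Z(K;t)=\sum_{X\in\cA(K)/\sim}\frac{\#\End(X)^Z}{\#\Aut(X)}\,t^{\cl X},
\qquad
\sA_\cA(K;t)=\sum_{\substack{X\in\cA(K)/\sim\\ \text{abs.\ indecomposable}}}t^{\cl X}.
\]

\begin{theorem}[Mozgovoy]\label{th:2}
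For every subvariety $Z\subset\bA^1_k$,
\[
\sH^Z_\cA=\Exp\bigg(\frac{[Z]}{q-1}\,\sA_\cA\bigg).
\]
\end{theorem}

Our proof is the following. Write $\sH^0_\cA=\Exp(\sB)$. Decomposing objects into indecomposables, and decomposing endomorphisms by their eigenvalues, gives respectively
\begin{equation}\label{eq:two}
\sH^*_\cA=\Exp(\sA_\cA),\qquad \sH^Z_\cA=\Exp([Z]\,\sB).
\end{equation}
Taking $Z=Z_*$ shows that $(q-1)\sB=\sA_\cA$.

\medskip
The proof in \cite{Moz}, the only one we know in this generality, has two stages. The theorem is reduced to vector spaces by counting in the semisimple quotients of endomorphism algebras \cite[\S4.2]{Moz}. Vector spaces are then treated by classifying $k[x]$-modules and comparing the orders of their automorphism groups \cite[\S4.3]{Moz}. Both stages use a product formula for plethystic powers. The first also needs a descent theory for indecomposable objects, with a Noether--Deuring lemma, a Lang-type lemma and minimal fields of definition \cite[\S3, \S4.1]{Moz}. Schiffmann's earlier proof for sheaves on a curve and $Z=Z_0$ \cite[\S2]{Sch} (see also \cite[\S2.1]{BSV}) makes the same reduction, and then uses the Fine--Herstein count of nilpotent matrices \cite{FH} and Heine's formula.

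Here both stages disappear, because the second identity in \eqref{eq:two} comes from an equivalence of categories inside $\cA$ itself (Lemma~\ref{lm:eigen}). The descent theory is replaced by Lemma~\ref{lm:ind}, and the only property of $\Exp$ that we need is its invertibility.

The ingredients have precedents. Comparing the two products is the strategy of Hua \cite{Hua} for quiver representations, building on Kac and Stanley \cite{Kac}. There the product over eigenvalues comes from explicit counts of centralizers and fixed points. The device of finding $\sB$ from $Z=Z_*$ is used for vector spaces in \cite[\S4.3]{Moz}. The first identity in \eqref{eq:two} appears in \cite{Hua,DGT}, and motivic forms of the second appear for particular stacks in \cite{BM,FSS}. Tensoring the residue field, as in Lemma~\ref{lm:ind}, is a standard method (cf.\ \cite[\S3.2]{Moz}), and Lemma~\ref{lm:eigen} is a relative of the description of scalar extensions in \cite{DGT} and \cite[\S3.3]{Moz}. Our point is that these two lemmas have short direct proofs and suffice for the whole theorem. No result of the papers just cited is assumed.

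\medskip
We fix notation in \S\ref{sec:prelim} and prove the two lemmas in \S\ref{sec:linear}. Theorem~\ref{th:2} is proved in \S\ref{sec:volumes} and Theorem~\ref{th:1} in \S\ref{sec:comm}.

\section{Preliminaries}\label{sec:prelim}

The letters $K\subset L$ always denote finite extensions of $k$ inside $\bar k$, and $K_n$ is the extension of $K$ of degree $n$.

\subsection{The plethystic exponential}\label{sec:exp}
Fix a lattice $\Gamma$ and a pointed closed convex cone $\Sigma\subset\Gamma\otimes\mathbb R$. Choose a linear form $\ell$ that is positive on $\Sigma\setminus\{0\}$. For every $N$, only finitely many $\bd\in\Sigma\cap\Gamma$ satisfy $\ell(\bd)\le N$. Hence the series $F=\sum_{\bd\in\Sigma\cap\Gamma}F_\bd t^\bd$ with $F_\bd\in\cV$ form a ring. For $K=\bF_{q^n}$, let $F(K;t)$ be the series of the $n$-th components of the $F_\bd$.

The Adams operations on $\cV$ are $\psi_m(a)=(a_{mn})_{n\ge1}$. For $F_0=0$, one defines $\Exp(F)=\exp\big(\sum_{m,\bd}\psi_m(F_\bd)t^{m\bd}/m\big)$. Thus $H=\Exp(F)$ means that
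\begin{equation}\label{eq:exp}
\log H(K;t)=\sum_{n\ge1}\frac1nF(K_n;t^n)\qquad\text{for all }K.
\end{equation}

\begin{remark}\label{rm:bij}
For $\bd\ne0$, the coefficient of $t^\bd$ in $\Exp(F)$ is $F_\bd$ plus a polynomial over $\bQ$ in the $\psi_m(F_\be)$ with $\ell(\be)<\ell(\bd)$. By induction, $\Exp$ is a bijection from series with constant term $0$ to series with constant term $1$. The same holds with coefficients in any $\bQ$-subalgebra of $\cV$ stable under all $\psi_m$.
\end{remark}

\subsection{Krull--Schmidt categories}
Consider an additive $K$-linear category in which $\Hom$-spaces are finite-dimensional and idempotents split. For an object $W$, put $\kappa(W)=\End(W)/\rad\End(W)$. Recall that the radical is the unique nilpotent ideal with semisimple quotient.

We use the Krull--Schmidt theorem in the following standard form (see \cite{Kra}). Every object is a finite direct sum of indecomposables, unique up to isomorphism and order. An indecomposable $X$ has a local endomorphism ring, so that $\kappa(X)$ is a finite division ring and therefore a field, the \emph{residue field} of $X$. For pairwise non-isomorphic indecomposables $X_i$,
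\begin{equation}\label{eq:KS}
\kappa\Big(\bigoplus_iX_i^{m_i}\Big)\simeq\prod_iM_{m_i}(\kappa(X_i)).
\end{equation}

\section{Linear stacks}\label{sec:linear}

\subsection{Definitions}\label{sec:stacks}
A \emph{linear stack} $\cA$ is a stack on the small \'etale site of $\Spec k$ of the following kind. Each $\cA(K)$ is an additive $K$-linear category with finite-dimensional $\Hom$-spaces and split idempotents. For each $k$-embedding $\sigma\colon K\to L$, the restriction functor $\rho_\sigma\colon\cA(K)\to\cA(L)$ is $\sigma$-linear. When $\sigma$ is the inclusion, we write $X_L=\rho_\sigma X$. The stack axioms say that morphisms and objects satisfy Galois descent. For $G=\Gal(L/K)$ they give the following.
\begin{itemize}
\item[(D1)] Let $X,X'\in\cA(K)$. The functors $\rho_\sigma$ and the canonical isomorphisms $\rho_\sigma X_L\simeq X_L$ define a semilinear action of $G$ on $\Hom(X_L,X'_L)$, compatible with composition, whose invariants are $\Hom(X,X')$. Hence $\Hom(X_L,X'_L)=\Hom(X,X')\otimes_KL$, by Galois descent for vector spaces.
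\item[(D2)] For $Y\in\cA(L)$, there is $V\in\cA(K)$ with $V_L\simeq\bigoplus_{\sigma\in G}\rho_\sigma Y$, since permuting the summands is a descent datum.
\end{itemize}

As in \cite[\S4]{Moz}, we assume that each object has a class $\cl X\in\Sigma\cap\Gamma$, additive in direct sums and preserved by all $\rho_\sigma$, and that $\cA(K)$ has finitely many objects of each class up to isomorphism. A nonzero object $X$ has a nonzero class, because the objects $X^m$ are pairwise non-isomorphic. Therefore all sums and products below converge formally.

Let $\cA^Z(K)$ be the category of \emph{pairs} $M=(X,\vi)$ with $X\in\cA(K)$ and $\vi\in\End(X)^Z$. Its morphisms are the morphisms of $\cA(K)$ that intertwine the endomorphisms, and $\cl M=\cl X$. Then $\cA^Z$ is again a linear stack satisfying the above assumptions. Indeed, $\vi$ has type $Z$ exactly when it is annihilated by a monic polynomial in $k[x]$ with all roots in $Z(\bar k)$. This condition passes to direct sums and summands, and is preserved and reflected by the functors $\rho_\sigma$. Pairs and their morphisms descend because objects and morphisms of $\cA$ do.

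\subsection{Indecomposable objects}

\begin{lemma}\label{lm:ind}
Let $\cA$ be a linear stack.
\begin{enumerate}
\item If $X\in\cA(K)$ is indecomposable, then $X_L$ is a sum of pairwise non-isomorphic indecomposables, all of the same class. Their residue fields are the factors of the product of fields $\kappa(X)\otimes_KL$.
\item Every indecomposable $Y\in\cA(L)$ is a summand of $X_L$ for exactly one indecomposable $X\in\cA(K)$, up to isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W\in\cA(K)$ be a sum of pairwise non-isomorphic indecomposables. Then $\kappa(W)$ is a product of finite fields, and so is $\kappa(W)\otimes_KL$. By (D1), the latter is a quotient of $\End(W_L)$ by a nilpotent ideal, so it equals $\kappa(W_L)$. By \eqref{eq:KS}, no indecomposable summand of $W_L$ is repeated, and the residue fields of the summands are the factors of $\kappa(W)\otimes_KL$. Taking $W=X$ proves (1), except for the claim about classes. Taking $W=X\oplus X'$ with $X\not\simeq X'$ proves uniqueness in (2).

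Given $Y$, take $V$ as in (D2). By the Krull--Schmidt theorem, $Y$ is a summand of $X_L$ for some indecomposable summand $X$ of $V$, which proves (2). Every indecomposable summand of this $X_L$ is some $\rho_\sigma Y$, and so has class $\cl Y$. By uniqueness, every indecomposable $X$ arises in this way from a summand $Y$ of $X_L$.
\end{proof}

An object $X\in\cA(K)$ is \emph{absolutely indecomposable} if every $X_L$ is indecomposable. By the lemma, this means that $\kappa(X)\otimes_KL$ is a field for all $L$. Thus
\begin{equation}\label{eq:abs}
X\text{ is absolutely indecomposable}\iff\kappa(X)=K.
\end{equation}

\subsection{Eigenvalues}\label{sec:eigen}
Let $\Phi(K)$ be the set of monic irreducible $f\in K[x]$ with roots in $Z(\bar k)$. A pair $(X,\vi)\in\cA^Z(K)$ is \emph{$f$-primary} if $f(\vi)$ is nilpotent. The Chinese remainder theorem gives idempotents in $K[\vi]$ that split any pair into a finite direct sum of $f$-primary pairs, for distinct $f\in\Phi(K)$. For $f\ne g$, a morphism from an $f$-primary pair to a $g$-primary pair is annihilated by powers of both $f$ and $g$, so it vanishes. The decomposition is therefore unique and functorial.

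\begin{lemma}\label{lm:eigen}
Let $f\in\Phi(K)$ have degree $r$. The category of $f$-primary pairs over $K$ is equivalent to $\cA^0(K_r)$, and the equivalence divides classes by $r$.
\end{lemma}

\begin{proof}
Put $L=K_r$ and fix a root $z\in L$ of $f$. The group $G=\Gal(L/K)$ permutes the roots of $f$ simply transitively. For an $f$-primary pair $M=(X,\vi)$, the primary decomposition over $L$ reads $M_L=\bigoplus_{f(w)=0}M_w$, with $\vi-w$ nilpotent on $M_w$. Each $\sigma\in G$ acts semilinearly on $\End(M_L)$ and fixes $\vi$, so it sends the projector onto $M_w$ to the projector onto $M_{\sigma w}$. Thus $M_{\sigma z}\simeq\rho_\sigma M_z$ and $\cl M=r\cl M_z$.

For the same reason, if $M'$ is another $f$-primary pair, then $G$ permutes the summands of
\[
\Hom(M_L,M'_L)=\bigoplus_{f(w)=0}\Hom(M_w,M'_w)
\]
simply transitively. The invariants thus project isomorphically onto the summand with $w=z$, and by (D1) the functor $M\mapsto M_z$ is fully faithful.

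If $N$ is any $(x-z)$-primary pair over $L$, then (D2) for $\cA^Z$ gives a pair $M$ with $M_L\simeq\bigoplus_\sigma\rho_\sigma N$. As $\rho_\sigma N$ is $(x-\sigma z)$-primary, $M$ is $f$-primary and $M_z\simeq N$. So our functor is an equivalence onto the category of $(x-z)$-primary pairs over $L$. Subtracting $z$ from the endomorphism identifies this category with $\cA^0(L)$.
\end{proof}

\section{Volumes of linear stacks}\label{sec:volumes}

\subsection{The product over indecomposable objects}

\begin{proposition}\label{pr:ind}
$\sH^*_\cA=\Exp(\sA_\cA)$.
\end{proposition}

\begin{proof}
Let $X$ run over the indecomposables of $\cA(K)$ up to isomorphism, and put $r_X=[\kappa(X):K]$. The algebra $\kappa(X)\otimes_KK_n$ is a product of $\gcd(r_X,n)$ copies of $K_{\lcm(r_X,n)}$. By Lemma~\ref{lm:ind}(1) and \eqref{eq:abs}, the object $X_{K_n}$ has an absolutely indecomposable summand only if $r_X\mid n$. In that case it has exactly $r_X$ of them up to isomorphism, each of class $\cl X/r_X$. Lemma~\ref{lm:ind}(2) now gives
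\[
\sA_\cA(K_n;t)=\sum_{X:\ r_X\mid n}r_X\,t^{\cl X/r_X}.
\]
Every isomorphism class has weight $1$ in $\sH^*_\cA$, so $\sH^*_\cA(K;t)=\prod_X(1-t^{\cl X})^{-1}$ by the Krull--Schmidt theorem. Substituting $n=mr_X$, we find
\[
\log\sH^*_\cA(K;t)=\sum_X\sum_{m\ge1}\frac{t^{m\cl X}}m=\sum_{n\ge1}\frac1n\sA_\cA(K_n;t^n),
\]
which is \eqref{eq:exp}.
\end{proof}

\subsection{The product over eigenvalues}
By Remark~\ref{rm:bij}, there is a unique series $\sB$ with $\sH^0_\cA=\Exp(\sB)$.

\begin{proposition}\label{pr:eigen}
$\sH^Z_\cA=\Exp([Z]\,\sB)$.
\end{proposition}

\begin{proof}
The orbit--stabilizer formula for the action of $\Aut(X)$ on $\End(X)^Z$ gives
\[
\sH^Z_\cA(K;t)=\sum_{M\in\cA^Z(K)/\sim}\frac{t^{\cl M}}{\#\Aut(M)}.
\]
A pair is determined by its primary parts, which can be chosen independently, and its automorphism group is the product of theirs. Hence, by Lemma~\ref{lm:eigen},
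\[
\sH^Z_\cA(K;t)=\prod_{f\in\Phi(K)}\sH^0_\cA(K_{\deg f};t^{\deg f}).
\]
Take logarithms, apply \eqref{eq:exp} to each factor, and substitute $n=m\deg f$:
\[
\log\sH^Z_\cA(K;t)=\sum_{f}\sum_{m\ge1}\frac1m\sB(K_{m\deg f};t^{m\deg f})
=\sum_{n\ge1}\frac1n\bigg(\sum_{f:\ \deg f\mid n}\deg f\bigg)\sB(K_n;t^n).
\]
The inner sum counts the points of $Z(K_n)$, grouped by their minimal polynomials over $K$. So this is \eqref{eq:exp} for $F=[Z]\,\sB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Since $[Z_*]=q-1$, the two propositions give $\Exp(\sA_\cA)=\Exp((q-1)\sB)$. Hence $\sB=\sA_\cA/(q-1)$, and Proposition~\ref{pr:eigen} becomes the required formula.
\end{proof}

\section{Commuting matrices}\label{sec:comm}

\subsection{Projective representations}
Let $\cP(K)$ be the category of finite-dimensional projective $KQ$-modules, with $\cl P_\bd=\bd$. Modules satisfy Galois descent. Projectivity descends too, since $P$ is a summand of $P\otimes_KL$ as a $KQ$-module. So $\cP$ is a linear stack satisfying the assumptions of \S\ref{sec:stacks}, and $\sA_{\cP^0}=\sum_\bd\sA_\bd t^\bd$.

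\begin{proof}[Proof of Theorem~\ref{th:1}]
Group the commuting pairs by the conjugacy class of their first member. The orbit--stabilizer formula then identifies the left side of \eqref{eq:comm} with $\sH^{s_2}_{\cP^{s_1}}$. By Theorem~\ref{th:2}, formula \eqref{eq:comm} follows once we know that $\sA_{\cP^Z}=[Z]\,\sA_{\cP^0}$.

Let $(P,\vi)\in\cP^Z(K)$ be absolutely indecomposable. Its endomorphism ring contains $\vi$ and is local with residue field $K$, by \eqref{eq:abs}. So $\vi=z+\nu$ for a unique $z\in Z(K)$ and a nilpotent $\nu$. Adding a scalar changes neither isomorphisms between pairs nor absolute indecomposability. Hence $(P,\vi)\mapsto(z,(P,\nu))$ is the required bijection.

For the last assertion, let $\cR\subset\cV$ consist of the sequences $(g(q^n))_{n\ge1}$, where $g\in\bQ(x)$ has no pole at any $q^n$ with $n\ge1$. This is a $\bQ$-subalgebra stable under all $\psi_m$. The volumes $[Z_s]\in\{1,q-1,q\}$ are units of $\cR$. So is $[\Aut P_\bd]$, which by \eqref{eq:KS} is a power of $q$ times $\prod_i[\GL_{d_i}]$. By \eqref{eq:comm} and Remark~\ref{rm:bij}, all $[C_\bd^{s_1,s_2}]$ lie in $\cR$ if and only if all $\sA_\bd$ do.

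These volumes are sequences of integers, and any such element of $\cR$ is polynomial-count. Indeed, write $g=p+h$ with $p\in\bQ[x]$ and $h(\infty)=0$, and choose an integer $D\ge1$ with $Dp\in\mathbb Z[x]$. The integers $Dh(q^n)$ tend to zero, so they vanish for large $n$, and $h=0$.
\end{proof}

\subsection{Examples}
The classical matrix counts are now consequences. For the stack of vector spaces we have $\sA_\cA=t$, and Theorem~\ref{th:2} gives
\[
\sum_{n\ge0}\frac{[M_n^Z]}{[\GL_n]}t^n=\Exp\bigg(\frac{[Z]}{q-1}t\bigg).
\]
For $Z=Z_0$, this is the generating function form of the Fine--Herstein theorem \cite{FH}. For the quiver with one vertex, the absolutely indecomposable nilpotent pairs are the Jordan blocks. So $\sA_n=1$ for all $n\ge1$, and \eqref{eq:comm} with $s_1=s_2=a$ is the Feit--Fine formula \cite{FF}.

\end{document}
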